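\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Compact sheaves from a formula for filtered colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Harr's theorem that a sheaf on a locally compact
  Hausdorff space, with values in a compactly generated stable
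  $\infty$-category, is compact exactly when it is locally constant with compact
  stalks and compact support. Both implications come from one formula for
  filtered colimits of sheaves, which we derive from the sheaf condition. The
  proof needs neither hypercompleteness nor compact generation of the
  coefficients, and it extends to all Hausdorff spaces.
\end{abstract}

This note gives an elementary proof of a theorem of Harr \cite[Thm~2.3]{harr}.
Let $X$ be a locally compact Hausdorff space and $\mathcal C$ a compactly
generated stable $\infty$-category, and assume that stalks detect equivalences in
$\Shv(X,\mathcal C)$. The theorem identifies the compact objects of
$\Shv(X,\mathcal C)$ as the locally constant sheaves with compact stalks and
compact support. It generalizes Neeman's result that a connected non-compact
manifold carries no nonzero compact complex of sheaves \cite{neeman}. Efimov
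later removed the assumption that stalks detect equivalences, and allowed
coefficients in a presheaf of dualizable categories \cite[Prop~6.15]{efimov}.

A proof has to answer two questions:
\begin{enumerate}[label=(\arabic*)]
\item Why is a compact sheaf $\sF$ constant near each point?
\item Why do the local conditions, together with compact support, force
  compactness?
\end{enumerate}
For (1), Harr restricts to a compact neighborhood, where the six-functor
formalism shows that $\sF$ and the constant sheaf on its stalk are both compact.
He then builds a map between them and applies a lemma on supports to its cofiber.
For (2), he uses descent along a finite closed cover. Efimov works with the
values of a sheaf on compact subsets, following Lurie's theory of
$\mathcal K$-sheaves \cite[\S~7.3.4]{HTT}. He also approaches (1) through a map
from a constant sheaf to $\sF$. For (2) he uses the sheaf of maps out of $\sF$,
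an idea that we keep.

We answer both questions with the formula
$$
\bigl(\colim_\alpha\sG_\alpha\bigr)(U)\simeq
\lim_{V\Subset U}\colim_\alpha\sG_\alpha(V)
$$
for a filtered colimit of sheaves, where $V$ runs over the open sets with compact
closure in $U$ (Lemma~\ref{lem:colim}). It shows that a skyscraper sheaf at $x$
is a filtered colimit of pushforwards from neighborhoods of $x$. Hence germs of
maps out of a compact sheaf are the same as maps of stalks, and (1) follows at
once. Using the formula once in $\mathcal C$ and once in anima answers (2). The
resulting proof (Theorem~\ref{thm:main}) involves no functors $f_!$ or $f^!$, no
sheaves on closed subspaces, no cofibers and no descent for categories. Our
answer to (1) does not need constant sheaves to be compact, and for this reason
it carries over to arbitrary Hausdorff spaces (Proposition~\ref{prop:hausdorff}).
We do not treat Efimov's non-constant coefficients.

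The formula is not new. It is implicit in Lurie's comparison of sheaves with
$\mathcal K$-sheaves \cite[Thm~7.3.4.9]{HTT}; see also \cite[\S~A.1]{pardon}. We
prove it directly, so that nothing is borrowed from that theory. Spreading out an
isomorphism of stalks is the classical argument for finitely presented modules
\cite[Chap.~0, 5.2.6--5.2.7]{EGA}, and related $\infty$-categorical arguments
appear in \cite[App.~B]{martini-wolf} and \cite[App.~A]{liang}. What we add is
the observation that compact sheaves satisfy the stalk formula on which this
argument runs (Lemma~\ref{lem:germs}), and the reduction of the whole theorem to
a single lemma.

\subsection*{Notation and conventions}
We use the language of \cite{HTT}, and write $\mathcal S$ for the
$\infty$-category of anima. Throughout, $\mathcal C$ is any presentable stable
$\infty$-category. Filtered colimits commute with finite limits in $\mathcal S$
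\cite[Prop~5.3.3.3]{HTT} and in $\mathcal C$ \cite[Prop~1.1.4.1]{HA}. An object
$E$ is \emph{compact} if $\Map(E,{-})$ preserves filtered colimits.

A \emph{sieve} on a space $X$ is a set $S$ of open sets that contains every open
subset of each of its members. It \emph{covers} $U$ if its union is $U$. The
sieve generated by a set $A$ of open sets is denoted $\langle A\rangle$. For a
presheaf $\sP$ we put
$$
\sP(S)=\lim_{V\in S}\sP(V),
$$
and $\sP$ is a \emph{sheaf} if $\sP(U)\to\sP(S)$ is an equivalence whenever $S$
covers $U$. In particular, a map of sheaves that is locally an equivalence is an
equivalence. Colimits of sheaves are the sheafifications of the colimits of
presheaves.

We need three standard adjunctions, valid on any space:
\begin{align*}
  \Map(\sF|_U,\sG|_U)&\simeq\Map(\sF,\sG^U),\\
  \Map(\sF_x,E)&\simeq\Map(\sF,x_*E),\\
  \Map(E_X,\sG)&\simeq\Map(E,\sG(X)).
\end{align*}
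Here $\sG^U(W)=\sG(U\cap W)$, the stalk is $\sF_x=\colim_{U\ni x}\sF(U)$, the
skyscraper sheaf $x_*E$ has value $E$ on open sets containing $x$ and $0$ on the
others, and $E_X$ is the constant sheaf. These adjunctions give $(E_X)_x\simeq E$
and $E_X|_U\simeq E_U$. We write
$$
\sHom(\sF,\sG)(U)=\Map(\sF,\sG^U)\simeq\Map(\sF|_U,\sG|_U).
$$
This is a sheaf of anima, because $U\mapsto\sG(U\cap W)$ is a sheaf for every
$W$. An equivalence $\sF|_U\simeq E_U$ identifies $\sHom(\sF,\sG)(V)$ with
$\Map(E,\sG(V))$, naturally in $V\subseteq U$ and in $\sG$.

\section{Filtered colimits of sheaves}\label{sec:colimits}
In this section $X$ is a locally compact Hausdorff space, and presheaves take
values in either $\mathcal C$ or $\mathcal S$. We start with a formal remark on
unions of sieves.

\begin{lem}\label{lem:sieves}
  Let $\{S_i\}$ be an increasing family of sieves indexed by a poset, with union
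  $S$. Suppose that for each $V\in S$ the poset $I_V=\{i\mid V\in S_i\}$ is
  filtered or cofiltered. Then $\sP(S)\simeq\lim_i\sP(S_i)$ for every presheaf
  $\sP$.
\end{lem}
\begin{proof}
  By the Yoneda lemma we may assume that $\sP$ takes values in $\mathcal S$. Then
  $\sP(S)\simeq\Map(1_S,\sP)$, where the presheaf $1_S$ is a point on members of
  $S$ and empty elsewhere. The value of $\colim_i1_{S_i}$ on $V$ is the
  realization of $I_V$, which is contractible if $V\in S$ and empty otherwise.
  So $\colim_i1_{S_i}\simeq1_S$.
\end{proof}

\begin{defn}
  For open sets $V$ and $U$, write $V\Subset U$ if $\overline V$ is compact and
  contained in $U$. Let $R(U)$ be the sieve of all $V\Subset U$. For a presheaf
  $\sP$, define a presheaf $\sP^\sharp$ by
  $$
  \sP^\sharp(U)=\sP(R(U))=\lim_{V\Subset U}\sP(V).
  $$
\end{defn}
Restriction gives a natural map $\eta_\sP\colon\sP\to\sP^\sharp$. Since $R(U)$
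covers $U$, this map is an equivalence when $\sP$ is a sheaf.

\begin{lem}\label{lem:colim}
  Let $\{\sG_\alpha\}$ be a filtered system of sheaves, and let $\sP$ be its
  colimit in presheaves.
  \begin{enumerate}[label=(\arabic*)]
  \item The presheaf $\sP^\sharp$ is a sheaf.
  \item A map from $\sP$ to a sheaf $\sG$ exhibits $\sG$ as the colimit of the
    $\sG_\alpha$ in sheaves if and only if $\sP^\sharp\to\sG^\sharp$ is an
    equivalence.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Let $S$ be a sieve covering $U$. Then $T=\bigcup_{W\in S}R(W)$ also covers
  $U$, and the map $\sP^\sharp(U)\to\sP^\sharp(S)$ is the composite
  $$
  \sP(R(U))\longrightarrow\sP(T)\longrightarrow\lim_{W\in S}\sP(R(W)).
  $$
  The second map is an equivalence by Lemma~\ref{lem:sieves}, since $V\Subset W$
  and $V\Subset W'$ imply $V\Subset W\cap W'$.

  For the first map, let $A$ run over the finite subsets of $T$, and let $V_A$ be
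  the union of the members of $A$. We have $V_A\Subset U$, and by compactness
  every $V\Subset U$ lies in some $V_A$. Thus $R(U)$ is the filtered union of the
  sieves $\langle V_A\rangle$, while $T$ is the filtered union of the sieves
  $\langle A\rangle$. By Lemma~\ref{lem:sieves}, it suffices to show that each
  $\sP(V_A)\to\sP(\langle A\rangle)$ is an equivalence. Now $\sP(\langle
  A\rangle)$ is a finite limit: every member of $\langle A\rangle$ lies in a
  smallest intersection of members of $A$, so these intersections are cofinal.
  Hence the map in question is the filtered colimit of the equivalences
  $\sG_\alpha(V_A)\to\sG_\alpha(\langle A\rangle)$.

  (2) Let $\ell\colon\sP\to\sL$ be the sheafification. It is enough to show that
  $\ell^\sharp$ is an equivalence, because a map of sheaves $\sL\to\sG$ is an
  equivalence exactly when $\sL^\sharp\to\sG^\sharp$ is one. By (1), we can write
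  $\eta_\sP\simeq u\ell$ with $u\colon\sL\to\sP^\sharp$. Consider
  $$
  \sL\xrightarrow{\ u\ }\sP^\sharp\xrightarrow{\ \ell^\sharp\ }\sL^\sharp
  \xrightarrow{\ u^\sharp\ }\sP^{\sharp\sharp}.
  $$
  The composite $\ell^\sharp u$ is the equivalence $\eta_\sL$, since these two
  maps of sheaves agree after precomposition with $\ell$. The composite
  $u^\sharp\ell^\sharp$ is $(\eta_\sP)^\sharp$. On each $U$, this is the
  restriction map $\sP(R(U))\to\lim_{V\Subset U}\sP(R(V))$, which is an
  equivalence by (1). So $\ell^\sharp$ has a right and a left inverse.
\end{proof}

\section{Which sheaves are compact?}\label{sec:compact}
We keep the assumption that $X$ is locally compact Hausdorff. As in \cite{harr},
the \emph{support} $\supp\sF$ of a sheaf $\sF\in\Shv(X,\mathcal C)$ is the set of
points at which its stalk is nonzero. If $\sF$ is locally constant, then
$\supp\sF$ is open and closed, and $\sF$ restricts to zero on its complement.

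\begin{lem}\label{lem:germs}
  Let $\sF\in\Shv(X,\mathcal C)$ be either a compact sheaf, or a constant sheaf
  whose value is compact. For every sheaf $\sG$ and every $x\in X$, passing to
  stalks gives an equivalence
  $$
  \colim_{U\ni x}\Map(\sF|_U,\sG|_U)\xrightarrow{\ \sim\ }\Map(\sF_x,\sG_x).
  $$
\end{lem}
\begin{proof}
  For $\sF=E_X$, the map is $\colim_U\Map(E,\sG(U))\to\Map(E,\sG_x)$, which is an
  equivalence when $E$ is compact.

  In general, the map is obtained by applying $\Map(\sF,{-})$ to the canonical
  maps $\sG^U\to x_*\sG_x$. So for compact $\sF$ it suffices to show that
  \begin{equation}\label{eq:skyscraper}
    \colim_{U\ni x}\sG^U\simeq x_*\sG_x
  \end{equation}
  in sheaves. The colimit in presheaves is $\sP(V)=\colim_{U\ni x}\sG(U\cap V)$.
  This is $\sG_x$ if $x\in V$, and $0$ if $x\notin\overline V$. In both cases
  $\sP\to x_*\sG_x$ is an equivalence on $V$. If an open set $W$ contains $x$,
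  then the sets $V\Subset W$ of the first kind are cofinal in $R(W)$. If it does
  not, then every $V\Subset W$ is of the second kind. Therefore
  $\sP^\sharp\to(x_*\sG_x)^\sharp$ is an equivalence, and
  Lemma~\ref{lem:colim}(2) gives \eqref{eq:skyscraper}.
\end{proof}

We can now prove Harr's theorem, without its hypotheses of hypercompleteness and
compact generation.

\begin{thm}\label{thm:main}
  Let $X$ be a locally compact Hausdorff space and $\mathcal C$ a presentable
  stable $\infty$-category. The compact objects of $\Shv(X,\mathcal C)$ are
  exactly the sheaves $\sF$ such that
  \begin{enumerate}[label=(\roman*)]
  \item the support of $\sF$ is compact,
  \item $\sF$ is locally constant, and
  \item every stalk of $\sF$ is a compact object of $\mathcal C$.
  \end{enumerate}
\end{thm}
\begin{proof}
  `Necessity.' Let $\sF$ be compact, fix $x\in X$, and put $E=\sF_x$. The functor
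  $x_*$ preserves colimits, as it does so on each open set. Hence
  $\Map(E,{-})\simeq\Map(\sF,x_*({-}))$ preserves filtered colimits, which is
  (iii).

  Lemma~\ref{lem:germs} now applies to both $\sF$ and $E_X$. So the identity of
  $E$ lifts to maps $f\colon\sF|_U\to E_U$ and $g\colon E_U\to\sF|_U$ on some
  open $U\ni x$. The composites $gf$ and $fg$ induce the identity on the stalk at
  $x$. By the same lemma, they are homotopic to the identities after we shrink
  $U$. This proves (ii).

  Finally, let $K$ run over the compact subsets of $X$. The presheaf colimit of
  the sheaves $\sF^{X\setminus K}$ vanishes on every $V\Subset X$, so their
  colimit in sheaves is zero by Lemma~\ref{lem:colim}(2). Since $\sF$ is compact,
  $$
  \colim_K\Map(\sF|_{X\setminus K},\sF|_{X\setminus K})\simeq\Map(\sF,0)\simeq *.
  $$
  Thus the identity of $\sF|_{X\setminus K}$ is null for some $K$, and
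  $\supp\sF\subseteq K$. The support is closed by (ii), so (i) holds.

  `Sufficiency.' Assume (i)--(iii). Let $\{\sG_\alpha\}$ be a filtered system of
  sheaves, with colimit $\sP$ in presheaves and $\sG$ in sheaves. Let $\sQ$ be
  the presheaf colimit of the sheaves $\sHom(\sF,\sG_\alpha)$. We must show that
  the canonical map
  $$
  c\colon\sQ\longrightarrow\sHom(\sF,\sG)
  $$
  is an equivalence on global sections.

  Over an open set on which $\sF$ is constant with compact value $E$, the map $c$
  is $\Map(E,{-})$ applied to $\sP\to\sG$. As $\Map(E,{-})$ preserves limits,
  $c^\sharp$ is there given by $\Map(E,{-})$ applied to $\sP^\sharp\to\sG^\sharp$,
  and this is an equivalence by Lemma~\ref{lem:colim}(2). So $c^\sharp$ is locally
  an equivalence. By Lemma~\ref{lem:colim}(1) it is a map of sheaves, and hence it
  is an equivalence.

  The set $K=\supp\sF$ is compact and open, so $K\Subset K$, and therefore
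  $c(K)\simeq c^\sharp(K)$. Since $X$ is the disjoint union of $K$ and an open set
  on which $\sF$ vanishes, we also have $c(X)\simeq c(K)$. Thus $c(X)$ is an
  equivalence.
\end{proof}

Neeman's theorem is the case of a manifold in the following statement.

\begin{cor}
  If $X$ is connected and not compact, then every compact object of
  $\Shv(X,\mathcal C)$ is zero.
\end{cor}
\begin{proof}
  A compact sheaf is locally constant, and its support is open, closed and
  compact, hence empty.
\end{proof}

\section{Is local compactness needed?}\label{sec:hausdorff}
Nothing above depends on this section. In the proof of necessity, local
compactness served only to compute two colimits, and it can be avoided both times.

\begin{prop}\label{prop:hausdorff}
  Theorem~\ref{thm:main} holds for every Hausdorff space $X$.
\end{prop}
\begin{proof}
  `Necessity.' Let $B$ be the poset of open sets $V$ with $x\in V$ or
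  $x\notin\overline V$. If an open set $W$ is not in $B$, then $x\notin W$, and
  since $X$ is Hausdorff, the members of $B$ contained in $W$ form a sieve
  covering $W$. So every sheaf is the right Kan extension of its restriction to
  $B$. It follows that a map of presheaves which is an equivalence on $B$ becomes
  an equivalence after sheafification. This applies to the map $\sP\to x_*\sG_x$
  in the proof of Lemma~\ref{lem:germs}, and gives \eqref{eq:skyscraper}. A
  compact sheaf $\sF$ therefore satisfies (ii) and (iii), as before.

  For (i), take an open cover of $X$, and let $S$ be the sieve generated by the
  finite unions of its members. Write $j_{U!}$ for the left adjoint of
  restriction to $U$. The sheaf condition for $\sHom(\sF,{-})$ says that
  $\sF\simeq\colim_{U\in S}j_{U!}(\sF|_U)$. This colimit is filtered, so $\sF$ is
  a retract of some $j_{U!}(\sF|_U)$. The stalk of the latter at a point
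  $x\notin U$ is zero, because $(x_*E)|_U\simeq0$ for all $E$. Hence finitely many
  members of the cover suffice to cover $\supp\sF$. Being closed, $\supp\sF$ is
  compact.

  `Sufficiency.' The support $K$ is open, closed and compact, and
  $\Map(\sF,\sG)\simeq\Map(\sF|_K,\sG|_K)$. Restriction to $K$ preserves
  colimits, and $\sF|_K$ is compact by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
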